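\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\MR{{\mathcal{MR}}}
\def\sH{{\mathscr H}}
\def\pf{{\mathfrak p}}
\def\wt{\widetilde}

\begin{document}
\title[Radial morphisms and $p$-adic differential equations]{Radial morphisms of Berkovich spaces via pushforwards of $p$-adic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

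\begin{abstract}
Let $f:Y\to X$ be a finite \'etale morphism of $p$-adic Berkovich spaces and let $\Gamma$ be a skeleton of $X$, where $X$ is a quasi-smooth curve or has strictly polystable reduction in any dimension. For every nonzero $p$-adic differential equation $\cE$ on $Y$, we prove that $\Gamma$ controls $f_*\cE$ if and only if the radii of $\cE$ are locally constant above the fibers of the retraction onto $\Gamma$ and $f$ is radial up to the largest of these radii.

In particular, $\Gamma$ controls $f_*(\cO_Y,d_Y)$ if and only if it radializes $f$, and this can be decided by counting preimages of points. No skeleton of $Y$ is assumed. For curves, $f^{-1}(\Gamma)$ is then automatically a skeleton. Baldassarri and Bojkovi\'c had treated the constant equation on a curve, assuming that $f^{-1}(\Gamma)$ is a skeleton.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

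Let $k$ be a complete algebraically closed extension of $\mathbb Q_p$. By semistable reduction, a quasi-smooth $k$-analytic curve $X$ contracts onto a graph $\Gamma$, called a skeleton, whose complement consists of open discs. Berkovich \cite{Ber} constructed such a contraction in every dimension for spaces with polystable reduction. In both cases a rational point $x$ is the center of a canonical open unit ball. At time $s<1$ the contraction has moved $x$ to the maximal point $x_s$ of the closed ball of radius $s$ around it, and at time $1$ it reaches a point $\tau(x)\in\Gamma$.

A finite \'etale morphism $f:Y\to X$ of curves admits a skeleton, that is, a pair of skeleta $(\Gamma_Y,\Gamma)$ with $\Gamma_Y=f^{-1}(\Gamma)$. The disc of radius $t$ around a rational point $y\in Y$ is then mapped onto a disc of some radius $\pf_y(t)$, and $\pf_y$ is the \emph{profile} of $f$ at $y$. Temkin \cite{Tem} proved that a large enough skeleton is \emph{radializing}: the profile at $y$ depends only on the point of $\Gamma_Y$ to which $y$ retracts.

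A $p$-adic differential equation $\cF$ of rank $r$ on $X$ gives rise to a finiteness statement of the same shape. The radii of convergence of its solutions at $x$ form the \emph{multiradius} $\MR(x,\cF)=(\cR_1,\dots,\cR_r)$, and $\Gamma$ \emph{controls} $\cF$ if this vector depends only on $\tau(x)$. On curves, controlling skeleta exist by work of Pulita, Poineau--Pulita and Kedlaya \cite{Pul,PP2,Ked2}, which followed that of Baldassarri \cite{Bal}.

Bojkovi\'c and Poineau \cite{BP} computed the radii of a pushforward in terms of profiles. Baldassarri and Bojkovi\'c \cite[Theorem 4.1]{BB} then showed that a skeleton $(\Gamma_Y,\Gamma)$ of $f$ is radializing exactly when $\Gamma$ controls the pushforward $f_*\cO_Y$ of the constant equation. Their theorem has three restrictions: the spaces are curves, the equation is the constant one, and $f^{-1}(\Gamma)$ must be known in advance to be a skeleton. The purpose of this article is to remove all three.

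\smallskip
Let $X$ have any dimension. We say that $\Gamma$ \emph{radializes} $f$ if the contraction of $X$ lifts to a contraction $(y,s)\mapsto y_s$ of $Y$ onto $f^{-1}(\Gamma)$, and the multiplicity of $f$ at $y_s$ depends only on $s$ and $y_1$. Here $y$ runs over geometric points, that is, rational points over extensions of $k$. The following combines Theorem \ref{thm:constant} and Corollary \ref{cor:skeleton}.

\begin{thm*}
For a finite \'etale morphism $f:Y\to X$ and a skeleton $\Gamma$ of $X$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ controls $f_*\cO_Y$;
\item for geometric points $x$, the number $\#f^{-1}(x_s)$ depends only on $s$ and $\tau(x)$;
\item $\Gamma$ radializes $f$.
\end{enumerate}
If $X$ is a curve, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $f^{-1}(\Gamma)$ is a skeleton of $Y$, and $(f^{-1}(\Gamma),\Gamma)$ is radializing in Temkin's sense.
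\end{enumerate}
\end{thm*}

The counting criterion (2) was proved in \cite[\S2.3]{BB} for a morphism from a disc to a disc. Other conditions for $f^{-1}(\Gamma)$ to be a skeleton of a curve were given by Cohen, Temkin and Trushin \cite[\S6]{CTT} in terms of the different, and by Ossen \cite[Theorem 2.34]{Oss} in degree $p$ in terms of the radius at which the covering splits. In dimension two, a radial covering of the closed bidisc may have bad reduction (Remark \ref{rmk:surface}).

The equivalence of (1) and (3) is a case of our main result, which allows arbitrary coefficients. Call \emph{sheets} the connected components of the fibers of $\tau\circ f$. We measure the radii of an equation on $Y$ using the connected components of preimages of balls, so that no skeleton of $Y$ is needed. We say that $f$ is radial \emph{up to $\sigma$} on a sheet if the lifting and the condition on multiplicities hold there for times $s<\sigma$ (Definition \ref{def:radial}). Theorem \ref{thm:main} then reads as follows.

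\begin{thm*}
Let $f:Y\to X$ be finite \'etale and let $\cE$ be a $p$-adic differential equation of rank $r\geq1$ on $Y$. Then $\Gamma$ controls $f_*\cE$ if and only if, on every sheet, the radii of $\cE$ are constant and $f$ is radial up to the largest of them.
\end{thm*}

Thus a variation of the radii of $\cE$ can never be compensated by a variation of the ramification of $f$. For curves this takes a more familiar form (Corollary \ref{cor:curves}).

\begin{cor*}
Let $(\Gamma_Y,\Gamma)$ be a skeleton of a finite \'etale morphism of curves. Then $\Gamma$ controls $f_*\cE$ if and only if $\Gamma_Y$ controls $\cE$ and the restriction of $\pf_y$ to $[0,\cR_r(y,\cE)]$ depends only on the point of $\Gamma_Y$ to which $y$ retracts.
\end{cor*}

The truncation at $\cR_r$ is necessary (Remark \ref{rmk:sharp}). Our results characterize radializing skeleta; we do not prove that they exist for every covering in dimension at least two.

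\smallskip
The proofs do not use the analysis of valuation polygons in \cite{BB}. Our first ingredient is that horizontal morphisms have locally constant rank. When $f_*\cE$ is decomposed according to its radii, both the radii of $\cE$ and the local degrees of $f$ can be read from such ranks, on $Y$ and on $Y\times_XY$ respectively (Lemma \ref{lem:rank}). The second is a Lefschetz property: restriction to a generic line through a point does not change the multiradius at that point (Lemma \ref{lem:line}). It gives access to the one-dimensional decomposition theorems of Kedlaya \cite{Ked} and Poineau--Pulita \cite{PP3}. Restriction to curves has been used to study the first radius by Shiho \cite{Shi}, and decompositions on polyannuli are due to Kedlaya and Xiao \cite{KX}. The idea of measuring ramification by connected components of preimages of balls goes back to Abbes and Saito \cite{AS}.

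Section 2 introduces radial morphisms and explains how to lift the contraction. Section 3 studies equations with constant multiradius, and then pushforwards with this property. The theorems are proved in Section 4.

\section{Some properties of coverings of balls}

\subsection{Balls and skeleta}

\subsubsection{}
All analytic spaces are separated and strictly analytic. A \emph{large} field is a complete algebraically closed extension $K$ of $k$ with $|K^\times|=\mathbb R_{>0}$. A \emph{geometric point} of $X$ is a rational point of $X_K$ for some large $K$. Every point lies below a geometric point, and two geometric points above the same point become equal over a common large extension. Since $k$ is algebraically closed, the topologically proper map $X_K\to X$ has connected fibers (see \cite[Corollaire 3.14]{Poi}). Hence connected sets have connected preimages.

A \emph{tile} is the generic fiber $T$ of a connected affine formal $k^\circ$-scheme equipped with an \'etale morphism $t=(t_1,\dots,t_n)$ to formal affine space. Its reduction $\wt T$ is smooth and irreducible. Its \emph{maximal point} is the only point which reduces to the generic point of $\wt T$. If $x$ is a geometric point of $T$, then $t-t(x)$ identifies the residue class of $x$ with the open unit polydisc. Inside it we have the open balls $B(x,s^-)$, $0<s\leq1$, and the closed balls $B(x,s)$, $0\leq s<1$, of polyradius $(s,\dots,s)$. They do not depend on $t$.

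\subsubsection{}
Throughout, $X$ is connected and $(X,\Gamma)$ is one of the following:
\begin{itemize}
\item a quasi-smooth curve with a nonempty semistable skeleton, as in \cite[\S2.4]{BB};
\item the generic fiber of a quasi-compact nondegenerate strictly polystable formal $k^\circ$-scheme, with its skeleton \cite[\S5]{Ber}.
\end{itemize}
In the second case the formal scheme is Zariski locally \'etale over a product of formal schemes $\{u_0\cdots u_m=a\}$ with $0\neq a\in k^\circ$. In both cases there is a canonical strong deformation retraction $(x,s)\mapsto x_s$, $s\in[0,1]$, of $X$ onto $\Gamma$. We put $\tau(x)=x_1$ and $X_\xi=\tau^{-1}(\xi)$. We need only two properties, which come from the construction (\cite[Theorem 5.2]{Ber} in the second case).
\begin{enumerate}
\item[(S1)] We have $(x_s)_{s'}=x_{\max(s,s')}$. The homotopy commutes with the projections $X_K\to X$, and these induce bijections of skeleta.
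\item[(S2)] If $k$ is large, each $X_\xi$ is a finite union of tiles with maximal point $\xi$. For a geometric point $x$ of such a tile and $s<1$, the point $x_s$ is the maximal point of $B(x,s)$.
\end{enumerate}
In a polystable chart, the tiles are obtained by fixing the absolute values of the $u_i$ and rescaling. Note that $z_s=x_s$ for every point $z\in B(x,s)$, as one sees by making $z$ rational.

\subsection{Radial morphisms}

\subsubsection{}
Let $f:Y\to X$ be finite \'etale. Its multiplicity at $w\in Y$ is $\nu_f(w)=[\sH(w):\sH(f(w))]$. The multiplicities in a fiber add up to the degree. A \emph{sheet} is a connected component of some $f^{-1}(X_\xi)$. Sheets are compatible with extension of scalars.

Let $y$ be a geometric point of $Y$ and $x=f(y)$. We write $V(y,s^-)$ and $V(y,s)$ for the connected components through $y$ of $f^{-1}(B(x,s^-))$ and $f^{-1}(B(x,s))$. Their degrees over these balls are denoted by $n_f(y,s^-)$ and $n_f(y,s)$. These numbers depend only on the point of $Y$ below $y$. A decreasing intersection of compact connected sets is connected, so
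\begin{equation}\label{eq:closed}
V(y,s)=\bigcap_{\rho>s}V(y,\rho^-),\qquad n_f(y,s)=\lim_{\rho\downarrow s}n_f(y,\rho^-).
\end{equation}

\begin{defn}\label{def:radial}
Let $Z$ be a sheet and $\sigma\in(0,1]$. The morphism $f$ is \emph{radial on $Z$ up to $\sigma$} if, for every large $K$, there is a continuous map $Z_K\times[0,\sigma)\to Z_K$, $(y,s)\mapsto y_s$, such that
\begin{equation}\label{eq:lift}
y_0=y,\qquad f(y_s)=f(y)_s,
\end{equation}
and such that, for $y\in Z(K)$, the number $\nu_f(y_s)$ depends only on $s$.

The skeleton $\Gamma$ \emph{radializes} $f$ if, for every large $K$, there is a continuous map $Y_K\times[0,1]\to Y_K$ satisfying \eqref{eq:lift} and such that, for $y\in Y(K)$, the number $\nu_f(y_s)$ depends only on $s$ and $y_1$.
\end{defn}

\begin{lemma}\label{lem:mult}
If a continuous map $Z_K\times[0,\sigma)\to Z_K$ satisfies \eqref{eq:lift}, then $\nu_f(y_s)=n_f(y,s)$ for all $y\in Z(K)$ and $s<\sigma$.
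\end{lemma}
\begin{proof}
Let $x=f(y)$. The map $w\mapsto w_s$ sends the connected set $V(y,s)$ to the finite set $f^{-1}(x_s)$, so it is constant there. If $f(w)=x_s$, the path of $w$ stays in this finite set up to time $s$, by (S1), so $w_s=w$. Hence $y_s$ is the only point of $V(y,s)$ above $x_s$.
\end{proof}

\subsubsection{}
The next two lemmas produce liftings. The second is a standard fact about maps with discrete fibers (compare \cite{Flo}).

\begin{lemma}\label{lem:paths}
Suppose that for every geometric point $y$ of a sheet $Z$ and every $s<\sigma$, the set $V(y,s)$ has exactly one point $y_s$ above $f(y)_s$, and that $s\mapsto y_s$ is continuous. Then, for every large $K$ and every $w\in Z_K$, the path $s\mapsto f(w)_s$, $s<\sigma$, has a unique continuous lifting starting at $w$.
\end{lemma}
\begin{proof}
Choose a geometric point $y$ above $w$ and let $w_s\in Z_K$ be the image of $y_s$. This is a continuous lifting. It does not depend on $y$, because the uniqueness of $y_s$ makes it compatible with extension of scalars. Let $s\leq s'<\sigma$ and let $u$ be a geometric point above $y_s$. Over a common field $u\in V(y,s')$, so that $u_{s'}=y_{s'}$. Therefore $(w_s)_{s'}=w_{s'}$.

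Every point of $Z_K$ above $f(w)_s$ is the image of a point above $f(y)_s$. The latter lies in $V(y',s)$ for some geometric point $y'$ of $Z$ above $f(y)$, and so equals $y'_s$. Thus any lifting $\gamma$ lies, at each time, on one of the finitely many paths $s\mapsto w'_s$ with $w'\in Z_K$ and $f(w')=f(w)$. By the first paragraph, two of these paths which meet at some time agree afterwards. If $\gamma(s_0)=w_{s_0}$, continuity shows that near $s_0$ the lifting $\gamma$ lies only on paths which pass through $w_{s_0}$ at time $s_0$. So $\gamma(s)=w_s$ for $s$ slightly larger than $s_0$. Since this equality is also a closed condition, it holds for all $s$ if it holds for $s=0$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $g:P\to Q$ be a proper map of locally compact Hausdorff spaces with finite fibers. Let $I$ be $[0,\sigma)$ or $[0,1]$, and let $H:Q\times I\to Q$ be continuous with $H(\cdot,0)=\mathrm{id}$. If each path $H(g(w),\cdot)$ has a unique continuous lifting $s\mapsto w_s$ starting at $w$, then $(w,s)\mapsto w_s$ is continuous.
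\end{lemma}
\begin{proof}
Let $(w^\alpha,s^\alpha)$ be a universal net converging to $(w,s)$. By properness, for each $a\in I$ the net $w^\alpha_a$ converges to a point $\gamma(a)$ above $H(g(w),a)$. Fix $a$ and choose disjoint open neighborhoods $W_1,\dots,W_m$ of the points of this fiber, with $W_1$ an arbitrarily small neighborhood of $\gamma(a)$. By properness, $\bigcup W_i$ contains the preimage of a neighborhood of $H(g(w),a)$. So there is an interval $J$, open in $I$ and containing $a$, such that $\bigcup W_i$ contains $\gamma(J)$ and, for large $\alpha$, the connected set $\{w^\alpha_b\mid b\in J\}$. The latter then eventually lies in $W_1$, and hence $\gamma(J)\subset W_1$. Thus $\gamma$ is continuous, and $\gamma(a)=w_a$ by uniqueness. Taking $a=s$ gives $w^\alpha_{s^\alpha}\to w_s$.
\end{proof}

\section{Pushforwards of $p$-adic differential equations}

\subsection{Generalities}

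\subsubsection{}
An \emph{equation} is a vector bundle of constant rank with an integrable connection, and $H^0$ denotes its horizontal sections. Coherent modules with connection on a quasi-smooth space are locally free. Consequently a horizontal morphism has locally constant rank. In particular, a horizontal section on a connected space is determined by its value at one point.

Let $f:Y\to X$ be finite \'etale and let $\cE$ be an equation of rank $r\geq1$ on $Y$. For a geometric point $y\in Y(K)$ put
\[
h_\cE(y,s^-)=\dim_KH^0(V(y,s^-),\cE),\qquad
\cR^f_i(y,\cE)=\sup\{s\leq 1\mid h_\cE(y,s^-)\geq r-i+1\}.
\]
The function $h_\cE(y,s^-)$ is nonincreasing in $s$ and equals $r$ for small $s$. Its limit from the right is
\[
h_\cE(y,s):=\#\{i\mid \cR_i^f(y,\cE)>s\}.
\]
For $f=\mathrm{id}$ we omit $f$, and obtain the usual multiradius $\MR=(\cR_1,\dots,\cR_r)$. The same definitions apply with an open unit disc in place of $X$. An equation on $X$, or on such a disc, is \emph{pure of radius $c$} if all its radii equal $c$ at every point.

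Horizontal sections on a ball commute with extension of scalars $K'/K$. Indeed, a formal solution over $K'$ is a finite sum $\sum\lambda_j\phi_j$, where the $\phi_j$ are formal solutions over $K$ and the $\lambda_j\in K'$ are linearly independent over $K$. All norms on $\sum K\lambda_j$ are equivalent, so the sum converges exactly when every $\phi_j$ does. Applying this to the pushforward from $V(y,s^-)$, we see that the above invariants depend only on the point of $Y$ below $y$.

\begin{defn}
The skeleton $\Gamma$ \emph{controls} an equation $\cF$ on $X$ if $\MR(x,\cF)=\MR(\tau(x),\cF)$ for all $x\in X$.
\end{defn}

For a geometric point $x$ we have
\begin{equation}\label{eq:sections}
H^0(B(x,s^-),f_*\cE)=\bigoplus_VH^0(V,\cE),
\end{equation}
where $V$ runs over the components of $f^{-1}(B(x,s^-))$. The component $V(y,s^-)$ contains $n_f(y,s^-)$ points above $x$. Passing to limits from the right gives
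\begin{equation}\label{eq:count}
h_{f_*\cE}(x,s)=\sum_{y\in f^{-1}(x)}\frac{h_\cE(y,s)}{n_f(y,s)}.
\end{equation}
In particular, $h_{f_*\cO_Y}(x,s)$ is the number of components of $f^{-1}(B(x,s))$.

\subsubsection{}
Let $\cF$ be an equation on the open unit disc $D$. Let $\zeta_\rho$ be the maximal point of the closed disc $B(0,\rho)$, and put $r_i(\rho)=\min(\rho,\cR_i(\zeta_\rho,\cF))$. We use the following results, which are, in order, \cite[Theorems 11.9.2, 9.6.1, 11.3.2, 12.4.1]{Ked}.
\begin{enumerate}
\item[(K1)] The $r_i(\rho)$ are the subsidiary radii of $\cF\otimes\sH(\zeta_\rho)$. In particular, their multiset is additive in exact sequences.
\item[(K2)] (Dwork) For every geometric point $a$ with $|a|\leq\rho$ we have $\cR_1(a,\cF)\geq r_1(\rho)$.
\item[(K3)] The function $\log(r_1\cdots r_m)$ is continuous and concave in $\log\rho$. It is nonincreasing near every $\rho$ with $r_m(\rho)<\rho$.
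\item[(K4)] Suppose that $r_1\cdots r_m$ is constant and $r_m<r_{m+1}$ for all $\rho$ near $1$. Then $\cF=\cF'\oplus\cF''$, where $\cF'$ has rank $m$ and has subsidiary radii $r_1,\dots,r_m$ for these $\rho$.
\end{enumerate}

Now let $\cF$ be an equation on a tile $T$ with maximal point $\xi$. The unit ball around a geometric point above $\xi$ lies entirely above $\xi$, so radii make sense for modules with connection over $\sH(\xi)$. We use three further results.
\begin{enumerate}
\item[(D1)] If $\dim T=1$, the multiradius is continuous, and equals $\MR(\xi,\cF)$ outside finitely many residue discs \cite[Theorem 3.6]{PP2}.
\item[(D2)] If $\dim T=1$ and the multiradius is constant, then $\cF$ is a direct sum of pure equations \cite[Introduction, Theorems 1 and 2]{PP3}.
\item[(D3)] In any dimension, $\cF\otimes\sH(\xi)=\bigoplus_cM_c$, where all the radii of $M_c$ equal $c$. In dimension one this is Robba's decomposition, and it is unique.
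\end{enumerate}
For (D3), \cite[\S\S1.4--1.5]{KX} gives a decomposition into summands on each of which every $\partial/\partial t_i$ has a single subsidiary radius $c_i$. On such a summand, all Taylor solutions converge on the open ball of radius $\min c_i$. No nonzero solution converges on a larger ball, as one sees by restricting to a coordinate line.

\subsection{Equations on an open disc}

The next lemma is in the spirit of \cite[Chapter 12]{Ked}.

\begin{lemma}\label{lem:disc}
Let $\cF$ be an equation on $D$ such that $\liminf_{\rho\to1}\cR_i(\zeta_\rho,\cF)\geq\cR_i(0,\cF)$ for all $i$. Then $\cF$ is a direct sum of pure equations.
\end{lemma}
\begin{proof}
We use induction on the rank. Let $c=\cR_1(0,\cF)$. If $c=1$, the equation is trivial, so assume $c<1$. For $\rho>c$, (K2) gives $r_1(\rho)\leq c<\rho$, so that $r_1(\rho)=\cR_1(\zeta_\rho,\cF)$. By (K2) again, $r_1$ is nonincreasing on $(c,1)$. The hypothesis forces $r_1=c$ there, and then $\cR_1\geq c$ on all of $D$.

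Suppose $r_m(\rho_0)=c$ for some $\rho_0>c$. By (K3), the product $r_1\cdots r_m$, which is at least $c^m$, remains equal to $c^m$ slightly to the right of $\rho_0$. By continuity this propagates to $[\rho_0,1)$. Hence the multiplicity of $c$ among the $r_i(\rho)$ is nondecreasing, and has a constant value $m$ near $1$. By (K4), $\cF=\cF'\oplus\cF''$, where $\cF'$ has rank $m$ and all its subsidiary radii equal $c$ for $\rho$ near $1$. (We take $\cF''=0$ if $m$ is the rank.)

Center the coordinate at any geometric point $a$, and apply (K3) to $\cF'$. A concave function which is constant near the right end of its interval is nondecreasing. So the product of the subsidiary radii of $\cF'$ is at most $c^m$ for every $\rho$. For $\rho>c$ each factor is at least $c$, hence equal to $c$. A nonzero solution on $B(a,s^-)$ with $s>c$ would make the last factor equal to $\rho$ for $c<\rho<s$. Thus $\cF'$ is pure of radius $c$. Finally $\cR_i(\cdot,\cF'')=\cR_{m+i}(\cdot,\cF)$, so the induction hypothesis applies to $\cF''$.
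\end{proof}

We deduce a way of recognizing discs. The end of the proof is the usual comparison for the de Rham cohomology of a wide open curve \cite{Col}.

\begin{lemma}\label{lem:isdisc}
Let $g:U\to C$ be a finite \'etale morphism of quasi-smooth curves. Let $D\subset C$ be an open unit disc attached to a point of type $2$, and let $W$ be a component of $g^{-1}(D)$. If $(g_{|W})_*\cO_W$ is a direct summand of an equation on $D$ with constant multiradius, then $W$ is an open disc.
\end{lemma}
\begin{proof}
We first show that $\nabla:\cG(D)\to(\cG\otimes\Omega^1)(D)$ is surjective if $\cG$ is pure of radius $c$. For $c=1$ this is termwise integration. For $c<1$ and a section $\omega$, let $\cG_1$ be the extension $\cG\oplus\cO e$ of $\cO$ by $\cG$ given by $\nabla e=\omega$. By (K1), its subsidiary radii are $c,\dots,c,\rho$ for $\rho>c$. By (K4), $\cG_1=\cG'\oplus\cG''$ with $\cG''$ of rank one and subsidiary radius $\rho$ for $\rho$ near $1$. The map $\cG\to\cG''$ vanishes by (K1). So $\cG=\cG'$, the extension splits, and $\omega$ is in the image of $\nabla$.

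By Lemma \ref{lem:disc}, it follows that every analytic $1$-form on $W$ is exact. The curve $W$ has a finite number $e\geq1$ of ends, each represented by an open annulus. Gluing discs along these annuli, we identify $W$ with the complement of $e$ disjoint closed discs in a connected smooth projective curve $P$. Let $S$ consist of one rational point in each of them.

Let $\omega$ be an algebraic form on $P\setminus S$, and write $\omega=d\phi$ on $W$. Each removed disc lies in a slightly larger open disc which meets $W$ in an annulus. There $\omega$ has residue zero, so it has a meromorphic primitive, which we may choose equal to $\phi$ on the annulus. Thus $\phi$ extends to a meromorphic, hence rational, function on $P$, with poles in $S$. Therefore the algebraic group $H^1_{\rm dR}(P\setminus S)$ vanishes. Its dimension is $2g(P)+e-1$, so $P$ is the projective line and $e=1$.
\end{proof}

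\subsection{Restriction to generic lines}

\subsubsection{}
For the rest of Section 3, $k$ is large and $T$ is a tile with maximal point $\xi$. Let $x\in T(K)$ be a geometric point. Let $K_0$ be the completion of $K(v_1,\dots,v_n)$ for the Gauss norm, and let $K'$ be a large extension of $K_0$. Pull back the \'etale morphism $t$ along
\[
z\longmapsto t(x)+zv,\qquad |z|\leq 1,\quad v=(v_1,\dots,v_n),
\]
and take the component through $(x,0)$. This is a one-dimensional tile $C$ over $K'$, with coordinate $z$ and a map $j:C\to T$. Its maximal point $\xi_C$ maps to $\xi$, because the $\wt z\,\wt v_i$ are algebraically independent over $\wt K$. The restriction $\ell:D\to B(x,1^-)$ of $j$ to the residue disc of $(x,0)$ is the \emph{generic line} through $x$. It sends $\zeta_s$ to $x_s$, since the norm of $\sum a_\alpha v^\alpha z^{|\alpha|}$ at $\zeta_s$ is $\max|a_\alpha|s^{|\alpha|}$.

\begin{lemma}\label{lem:line}
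For every equation $\cF$ on $T$ and every $s\in(0,1]$, restriction gives an isomorphism
\[
H^0(B(x,s^-),\cF)\otimes_KK'\xrightarrow{\ \sim\ }H^0(\{|z|<s\},\ell^*\cF).
\]
In particular, $\MR(x,\cF)=\MR(0,\ell^*\cF)$.
\end{lemma}
\begin{proof}
We may work over $K_0$ and assume $t(x)=0$. Write the bundle $\cF$ as a direct summand of $\cO_T^N$. There are matrices $A_i$ over $\cO(T)$ such that horizontal sections satisfy $\partial\phi/\partial t_i=A_i\phi$. Let $\phi_1,\dots,\phi_r\in K[[t]]^N$ be a basis of the formal solutions of $\cF$ at $x$. The formal solutions of $\ell^*\cF$ are the series
\[
w_\lambda=\sum_m\lambda_m\phi_m(zv)\in K_0[[z]]^N,\qquad\lambda\in K_0^r.
\]
Let $\Lambda$ be the space of those $\lambda$ for which $w_\lambda$ converges on $|z|<s$. The derivation $\delta_i=\partial/\partial v_i$ is bounded on $K_0$, so applying it to coefficients preserves convergence. We have
\[
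\delta_i(w_\lambda)=w_{\delta_i\lambda}+zA_i(zv)\,w_\lambda .
\]
Hence $\Lambda$ is stable under every $\delta_i$. The reduced echelon basis of $\Lambda$ is then killed by the $\delta_i$, since the derivative of a basis vector is an element of $\Lambda$ with zero pivot entries. The common kernel of the $\delta_i$ on $K_0$ is $K$, by the Mittag-Leffler expansion in one variable at a time. So $\Lambda$ has a basis in $K^r$.

For $\lambda\in K^r$, the norm of the coefficient of $z^d$ in $w_\lambda$ is the largest norm of a coefficient of degree $d$ in $\sum\lambda_m\phi_m$. Thus $\lambda\in\Lambda$ exactly when $\sum\lambda_m\phi_m$ converges on $B(x,s^-)$.
\end{proof}

\begin{prop}\label{prop:minimum}
Let $\cF$ be an equation on $T$ and let $x$ be a geometric point.
\begin{enumerate}
\item We have $\cR_1(x,\cF)\geq\cR_1(\xi,\cF)$.
\item If $\cR_i(x,\cF)\leq\cR_i(\xi,\cF)$ for all $i$, then $\ell^*\cF$ is a direct sum of pure equations, and
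\[
\MR(x,\cF)=\MR(\xi,\cF)=\MR(\xi_C,j^*\cF).
\]
\end{enumerate}
\end{prop}
\begin{proof}
The map $j$ sends balls into balls of the same radius, and pullback of horizontal sections is injective. Together with (D1), this gives
\[
\lim_{\rho\to1}\cR_i(\zeta_\rho,\ell^*\cF)=\cR_i(\xi_C,j^*\cF)\geq\cR_i(\xi,\cF).
\]
Now (1) follows from (K2) and Lemma \ref{lem:line}. In case (2), the right-hand side is at least $\cR_i(x,\cF)=\cR_i(0,\ell^*\cF)$, so Lemma \ref{lem:disc} applies. The multiradius of $\ell^*\cF$ is then constant, and all the inequalities are equalities.
\end{proof}

\subsubsection{}
We can now extend (D2) to tiles of any dimension.

\begin{prop}\label{prop:decomp}
An equation $\cF$ on $T$ with constant multiradius is a direct sum of pure equations.
\end{prop}
\begin{proof}
Put $A=\cO(T)$. Let $e_c\in\mathrm{End}_A(\cF)\otimes\sH(\xi)$ be the projector onto $M_c$ in (D3). We claim that $e_c\in\mathrm{End}_A(\cF)$. Write $\mathrm{End}_A(\cF)$ as a direct summand of a free module. It suffices to show that each coordinate $\phi\in\sH(\xi)$ of $e_c$ belongs to $A$.

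Let $x\in T(k)$ and form $j:C\to T$ as above. By Proposition \ref{prop:minimum} and (D1), the multiradius of $j^*\cF$ is constant on a tile $C'\subset C$ which contains the residue disc of $(x,0)$. By (D2), $j^*\cF$ is a direct sum of pure equations on $C'$. At $\xi_C$, the radii of $j^*M_c$ are at least $c$. Since $\MR(\xi_C,j^*\cF)=\MR(\xi,\cF)$, comparing the products of all the radii shows that they equal $c$. By uniqueness in (D3), the two decompositions agree at $\xi_C$. Therefore
\begin{equation}\label{eq:regular}
j^*\phi\in\cO(C').
\end{equation}

Suppose that $\phi\notin A$, and let $\epsilon>0$ be its distance to the closed subring $A$ of $\sH(\xi)$. Choose $a,b\in A$ with $|b|=1$ and $|\phi-a/b|<\epsilon$. Then $\epsilon$ is the distance from $a$ to $bA$. This distance is attained, because $A$ is a quotient of a Tate algebra with the quotient norm, and ideals of Tate algebras are strictly closed \cite[5.2.7/8]{BGR}. So $\phi=a_0+\lambda u$, with $a_0\in A$, $\lambda\in k^\times$, $|u|=1$ and $\wt u\in\mathrm{Frac}(\wt A)\setminus\wt A$.

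As $\wt T$ is smooth, $\wt u$ has a polar divisor. Choose $x\in T(k)$ such that $1/\wt u$ is regular and vanishes at $\wt x$. For this $x$, the reduction of $j^*u$ has a pole on $\wt{C'}$. But \eqref{eq:regular} shows that $j^*u$ is an element of $\cO(C')$ of norm $1$. This contradiction proves the claim.

The $e_c$ are horizontal orthogonal idempotents with sum $1$, since this holds at $\xi$. So $\cF=\bigoplus\cF_c$, with $\cF_c\otimes\sH(\xi)=M_c$. By Proposition \ref{prop:minimum}(1), all the radii of $\cF_c$ are at least $c$ at every point. The product of the radii of $\cF$ is constant, so they all equal $c$.
\end{proof}

\subsection{Pushforwards with constant multiradius}

The following lemma separates the contributions of $\cE$ and of $f$ to the sum \eqref{eq:count}.

\begin{lemma}\label{lem:rank}
Let $S$ be a tile or an open unit disc, let $f:Y\to S$ be finite \'etale, and let $\cE$ be an equation on $Y$. Suppose that $f_*\cE$ is a direct sum of pure equations, and fix $s\in(0,1]$. Then $h_\cE(\cdot,s^-)$ is locally constant on $Y$, and $n_f(\cdot,s^-)$ is locally constant on the locus $Y'$ where $h_\cE(\cdot,s^-)>0$.
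\end{lemma}
\begin{proof}
Let $\cG\subset f_*\cE$ be the sum of the pure summands of radius at least $s$. For a geometric point $x$, evaluation at $x$ identifies $H^0(B(x,s^-),f_*\cE)$ with the fiber $\cG(x)$. So \eqref{eq:sections} becomes
\[
\cG(x)=\bigoplus_VH^0(V,\cE).
\]
Consider the horizontal morphism $f^*\cG\to\cE$ given by adjunction. At a point $y$ above $x$, it is the projection onto $H^0(V(y,s^-),\cE)$ followed by evaluation at $y$, which is injective. Its rank is therefore $h_\cE(y,s^-)$. This proves the first assertion.

Let $p_1,p_2$ be the projections of $Y'\times_SY'$, and let $q$ be its map to $S$. The two pullbacks of the previous morphism give a horizontal morphism
\[
q^*\cG\longrightarrow p_1^*\cE\oplus p_2^*\cE.
\]
If $V(y,s^-)\neq V(y',s^-)$, its rank at $(y,y')$ is $h_\cE(y,s^-)+h_\cE(y',s^-)$. If the two components coincide, its rank is $h_\cE(y,s^-)$, which is strictly smaller. All these ranks are locally constant. So the condition $V(y,s^-)=V(y',s^-)$ defines an open and closed subspace $\Delta\subset Y'\times_SY'$. The morphism $p_1:\Delta\to Y'$ is finite \'etale, and its degree above $y$ is $n_f(y,s^-)$.
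\end{proof}

\begin{lemma}\label{lem:onepoint}
Let $f:Y\to T$ be finite \'etale and let $\cE$ be an equation of rank $r\geq 1$ on $Y$. Let $y$ be a geometric point and $x=f(y)$. Assume that $\MR(x,f_*\cE)=\MR(\xi,f_*\cE)$. Then, for $0\leq s<\cR^f_r(y,\cE)$, the set $V(y,s)$ has exactly one point above $x_s$, and this point depends continuously on $s$.
\end{lemma}
\begin{proof}
Let $g:U\to D$ be the pullback of $f$ to the generic line through $x$, and let $\cE_U$ be the pullback of $\cE$. We regard $y$ as a point of $U$ above $0$. By Lemma \ref{lem:line} applied to $f_*\cO_Y$, the spaces $f^{-1}(B(x,\rho^-))$ and $g^{-1}(B(0,\rho^-))$ have the same number of components. Each component of the first has nonempty preimage in the second. So, for every $\rho$, the preimage $W_\rho$ of $V(y,\rho^-)$ in $U$ is the component of $g^{-1}(B(0,\rho^-))$ through $y$.

Fix $\rho<\cR_r^f(y,\cE)$. Then $h_{\cE_U}(y,s^-)>0$ for all $s\leq\rho$. By Proposition \ref{prop:minimum}, $g_*\cE_U=\ell^*f_*\cE$ is a direct sum of pure equations. Lemma \ref{lem:rank} shows that $n_g(\cdot,s^-)$ is constant on the connected set $W_\rho$ for each $s\leq\rho$. Hence the number of components of $W_\rho$ above an open subdisc of $B(0,\rho^-)$ depends only on its radius. In other words, the pushforward of $\cO_{W_\rho}$ has constant multiradius on $B(0,\rho^-)$. By Lemma \ref{lem:isdisc}, $W_\rho$ is an open disc.

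Thus $W_\rho\to B(0,\rho^-)$ is a finite morphism of open discs. For $s<\rho$, the component through $y$ of the preimage of $B(0,s)$ is a closed disc. Its maximal point is its only point above $\zeta_s$, and it depends continuously on $s$. By \eqref{eq:closed}, this closed disc is the preimage of $V(y,s)$ in $U$. Every point of $V(y,s)$ above $x_s=\ell(\zeta_s)$ is the image of a point of $U$ above $\zeta_s$, and the lemma follows.
\end{proof}

\section{Radializing and controlling skeleta}

\begin{thm}\label{thm:main}
Let $f:Y\to X$ be a finite \'etale morphism and let $\cE$ be an equation of rank $r\geq1$ on $Y$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The skeleton $\Gamma$ controls $f_*\cE$.
\item On every sheet $Z$ the radii $\cR^f_i(\cdot,\cE)$ are constant, and so is $n_f(\cdot,s)$ for each $s$ smaller than the largest radius $\sigma_Z$.
\item On every sheet $Z$ the radii $\cR^f_i(\cdot,\cE)$ are constant, and $f$ is radial on $Z$ up to the largest radius $\sigma_Z$.
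\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $k$ is large.

Suppose that (a) holds, and let $Z$ be a sheet above $X_\xi$. Cover $X_\xi$ by finitely many tiles as in (S2). On each of them $f_*\cE$ is a direct sum of pure equations, by Proposition \ref{prop:decomp}. Their preimages form a finite closed covering of the connected space $Z$. So Lemma \ref{lem:rank} shows that $h_\cE(\cdot,s^-)$ is constant on $Z$ for every $s$, and that $n_f(\cdot,s^-)$ is constant on $Z$ for $s<\sigma_Z$. With \eqref{eq:closed}, this gives (b).

Moreover, by Lemma \ref{lem:onepoint}, the hypothesis of Lemma \ref{lem:paths} holds with $\sigma=\sigma_Z$. So paths lift uniquely up to time $\sigma_Z$. By Lemma \ref{lem:homotopy}, the liftings form a continuous map $Z_K\times[0,\sigma_Z)\to Z_K$. For $y\in Z(K)$, Lemma \ref{lem:mult} gives $\nu_f(y_s)=n_f(y,s)$, which depends only on $s$. Thus (c) holds as well.

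Condition (c) implies (b), again by Lemma \ref{lem:mult}.

Finally, assume (b). The quotient $h_\cE(y,s)/n_f(y,s)$ has a constant value $q_Z(s)$ on each sheet $Z$. Indeed, both terms are constant if $s<\sigma_Z$, and the numerator is zero otherwise. Each sheet is finite \'etale over the connected space $X_\xi$. So \eqref{eq:count} gives
\[
h_{f_*\cE}(x,s)=\sum_Z\deg(Z/X_\xi)\,q_Z(s)\qquad(x\in X_\xi),
\]
the sum being over the sheets above $X_\xi$. The right-hand side does not depend on $x$, which is (a).
\end{proof}

\begin{thm}\label{thm:constant}
For a finite \'etale morphism $f:Y\to X$, the following are equivalent.
\begin{enumerate}
\item The skeleton $\Gamma$ controls $f_*\cO_Y$.
\item For every large $K$, the number $\#f^{-1}(x_s)$, with $x\in X(K)$ and $s\in[0,1)$, depends only on $s$ and $\tau(x)$.
\item The skeleton $\Gamma$ radializes $f$.
\end{enumerate}
\end{thm}
\begin{proof}
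We again assume that $k$ is large. Put $\cF=f_*\cO_Y$, and note that $\cR_1^f(\cdot,\cO_Y)=1$.

Suppose that (1) holds. As in the previous proof, for every $y\in Y_K$ the path $f(y)_s$, $s<1$, has a unique lifting $y_s$ starting at $y$. Its limit points as $s\to1$ form a nonempty connected subset of the finite set $f^{-1}(f(y)_1)$, by properness. So the lifting extends uniquely to $[0,1]$. By Lemma \ref{lem:homotopy}, we obtain a continuous map $Y_K\times[0,1]\to Y_K$. The point $y_1$ lies in the sheet of $y$, and hence determines it. Theorem \ref{thm:main} now gives (3).

If (3) holds, the map $y\mapsto y_1$ takes finitely many values on a sheet, so it is constant there. Hence $f$ is radial up to $1$ on every sheet, and Theorem \ref{thm:main} gives (1).

It remains to compare (1) and (2). Let $x$ be a geometric point of $X_\xi$. Each component of $f^{-1}(B(x,s))$ contains a point above $x_s$, so
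\[
h_\cF(x,s)\leq\#f^{-1}(x_s).
\]
By Lemma \ref{lem:onepoint}, equality holds whenever $\MR(x,\cF)=\MR(\xi,\cF)$. Thus (1) implies (2). Conversely, assume (2), and take a geometric point $x'$ above $\xi$, over a common field with $x$. Then
\[
h_\cF(x,s)\leq\#f^{-1}(x_s)=\#f^{-1}(x'_s)=h_\cF(\xi,s)
\]
for all $s<1$. So $\cR_i(x,\cF)\leq\cR_i(\xi,\cF)$ for all $i$, and Proposition \ref{prop:minimum} gives equality.
\end{proof}

We now specialize to curves. Suppose that $\Gamma_Y=f^{-1}(\Gamma)$ is a skeleton of $Y$, with retraction $\tau_Y$. The sheets are then the fibers of $\tau_Y$. For a geometric point $y$, the morphism $B(y,1^-)\to B(f(y),1^-)$ is a finite morphism of open unit discs. Write it as $\sum_{i\geq1}a_iz^i$ in coordinates centered at $y$ and $f(y)$. Its profile is the increasing bijection $\pf_y(\rho)=\max_i|a_i|\rho^i$ of $[0,1]$. We write $\cR_i(y,\cE)$ for the usual radii with respect to $\Gamma_Y$.

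\begin{cor}\label{cor:curves}
In this situation, $\Gamma$ controls $f_*\cE$ if and only if $\Gamma_Y$ controls $\cE$ and the restriction of $\pf_y$ to $[0,\cR_r(y,\cE)]$ depends only on $\tau_Y(y)$. It suffices to test the latter condition for $y\in Y(k)$.
\end{cor}
\begin{proof}
We have $V(y,\pf_y(\rho)^-)=B(y,\rho^-)$. Hence $\cR_i^f(y,\cE)=\pf_y(\cR_i(y,\cE))$. By the theory of valuation polygons, $n_f(y,\pf_y(\rho))$ is the right logarithmic derivative of $\pf_y$ at $\rho$. So the stated conditions imply Theorem \ref{thm:main}(b).

For the converse, work over a large field. For small $\rho$ we have $\pf_y(\rho)=\delta(y)\rho$, with $\delta(y)=|a_1|$. Choose a tile $T'\ni y$ with maximal point $\eta=\tau_Y(y)$, mapping to a tile $T$ with maximal point $f(\eta)$. Let $t'$ and $t$ be their coordinates. The function $f^*dt/dt'$ is a unit on $T'$, so its absolute value is constant. Thus $\delta(y)=|f^*dt/dt'|(\eta)$. This does not depend on the tiles, because the differentials of two coordinates differ by a factor of norm $1$ at the maximal point. So $\delta$ is constant on each sheet $Z$.

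Now $\pf_y^{-1}(s)=s/\delta(y)$ near $0$, and $\pf_y^{-1}$ has right logarithmic derivative $1/n_f(y,s)$. Under (b), its restriction to $[0,\sigma_Z]$ is therefore independent of $y\in Z$. So are the radii $\cR_i(y,\cE)=\pf_y^{-1}(\cR_i^f(y,\cE))$, which proves the converse.

For the last assertion, return to the original field $k$. A fiber of $\tau_Y$ over a point of type $3$ is a single point. A fiber over a point of type $2$ is covered by tiles $T'$ as above, defined over $k$. On $T'$ the coefficients $a_i$ are the divided derivatives of $f^*t$, which are analytic functions bounded by $1$. Hence $y\mapsto\pf_y(\rho)$ is continuous on $T'$ for $\rho<1$, and $T'(k)$ is dense.
\end{proof}

\begin{cor}\label{cor:skeleton}
Let $f:Y\to X$ be a finite \'etale morphism of quasi-smooth curves and let $\Gamma$ be any nonempty skeleton of $X$. Then $\Gamma$ controls $f_*\cO_Y$ if and only if $f^{-1}(\Gamma)$ is a skeleton of $Y$ and $(f^{-1}(\Gamma),\Gamma)$ is radializing in Temkin's sense.
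\end{cor}
\begin{proof}
Suppose that $\Gamma$ controls $f_*\cO_Y$. Lemma \ref{lem:isdisc}, applied to the components of $X\setminus\Gamma$, shows that $Y\setminus f^{-1}(\Gamma)$ is a disjoint union of open discs. By simultaneous semistable reduction, $f^{-1}(\Gamma)$ is a closed subgraph of a skeleton of $Y$, so it is itself a skeleton. Both implications now follow from Corollary \ref{cor:curves} with $\cE=\cO_Y$.
\end{proof}

\begin{rmk}
An open disc also has the empty skeleton. This case reduces to the previous one by exhaustion. The multiradius is constant on an open disc exactly when it is constant on every closed subdisc. Likewise, a finite morphism of open discs is radial exactly when its restrictions to all large enough closed subdiscs are radial.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
A skeleton may control $f_*\cE$ without radializing $f$. Let $p$ be odd and $|p|<|\alpha|<1$. Consider the \'etale endomorphism $f(z)=z^{2p}+\alpha z$ of the closed unit disc, which appears in \cite[\S2.5]{Tem} and \cite{BB}, with the maximal points as skeleta. We have
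\[
\pf_y(\rho)=\max(|\alpha|\rho,\ |y|^p\rho^p,\ \rho^{2p}).
\]
Its restriction to $[0,R]$ is independent of $y$ exactly when $R\leq|\alpha|^{1/(p-1)}$. The equation $\cE$ with solution $\exp(\lambda z)$ has constant radius $R=\min(1,|p|^{1/(p-1)}/|\lambda|)$. So $f_*\cE$ is controlled exactly when $R\leq|\alpha|^{1/(p-1)}$, although $f$ is not radial.
\end{rmk}

\begin{rmk}\label{rmk:surface}
By Corollary \ref{cor:skeleton}, a radial covering of a curve with good reduction has good reduction. This fails for surfaces. Let $p$ be odd. Choose $\pi,\beta,\mu\in k$ and put $\alpha=\pi^{p-1}$, with
\[
|p|<|\alpha|<|\beta|^p<1,\qquad|\mu|=1,\qquad\wt\mu\notin\mathbb F_p.
\]
Let $X$ be the closed unit bidisc, let $\Gamma$ be its maximal point, and define a finite \'etale covering $Y$ by
\[
y_1^p-\alpha y_1=t_1,\qquad y_2^p-\alpha y_2=\mu^pt_1+\beta^pt_2^2 .
\]
Around a geometric point with coordinates $(y_i^0,t_i^0)$, substitute $y_i=y_i^0+\pi u_i$ and $t_i=t_i^0+\pi^pw_i$. The equations reduce to
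\[
u_1^p-u_1=w_1,\qquad u_2^p-u_2=\wt\mu^pw_1,
\]
a connected \'etale covering of the affine plane. So $f$ splits over every open ball of radius $c=|\pi|^p$, and is connected over every closed ball of that radius. The multiradius of $f_*\cO_Y$ is thus $(c,\dots,c,1)$ everywhere, and $\Gamma$ radializes $f$ by Theorem \ref{thm:constant}.

On the other hand, $u=(y_2-\mu y_1)/\beta$ satisfies $|u^p-t_2^2|<1$ on $Y$. It follows that $Y$ is a hypersurface in the closed unit polydisc with coordinates $(y_1,u,t_2)$, whose equation reduces to $u^p=t_2^2$. This reduced and singular surface is the canonical reduction of $Y$.
\end{rmk}

\end{document}
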